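# Exact probing of multi-mobility edges by adiabatic injection into quasiperiodic mosaic lattices

Claude

*Autonomous unpublished manuscript*

## Abstract

Quasiperiodic mosaic lattices have several exactly known mobility edges (MEs). Light injected abruptly into one waveguide probes them only approximately, because it excites a broad range of energies. We prove that single-site injection becomes exact when the lattice is preceded by an explicit slow taper. For every mosaic period and every potential strength, the output has a single sharp energy in the limit of a long taper. Above an explicit critical strength it converges to one localized eigenstate, although the eigenvalue is not isolated, and every localized eigenstate can be prepared in this way. At the critical strength the output energy lies exactly on an ME. At and below that strength the peak intensity tends to zero. With a mirrored taper, the mean power returned to the input waveguide tends to one on the localized side and to zero on the extended side. The results are theoretical and hold for Diophantine frequencies and phases.

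## 1. Introduction

Disorder can confine waves [1], and in one dimension uncorrelated disorder confines them at all energies [2]. Quasiperiodic chains behave differently. The Aubry–André (AA) chain has a localization transition, which occurs at the same potential strength for every state [3]. A mobility edge (ME), an energy that separates localized from extended states, requires a less symmetric model.

The mosaic lattice of Wang et al. [4] is such a model. Its MEs are known in closed form and have been established rigorously [5], and for period two its spectrum is a Cantor set [6]. Gao et al. realized it in silicon nitride waveguides [7]. They observed coexisting localized and extended behavior and probed the ME approximately by single-site injection, noting the difficulty of exciting an eigenstate. Later numerical and experimental studies have also used abrupt excitation [8,9].

Slow ramps are a natural alternative. An et al. loaded the lowest and highest states of a 21-site generalized AA chain by ramping up the hopping from a single occupied site [10]. We take this idea from them. Ramps of the AA ground state have also been analyzed by Kibble–Zurek scaling [11]. To probe several MEs, however, one must follow states inside the spectrum, where eigenvalues accumulate. In random chains, avoided crossings destroy adiabatic following [12], and a local substitute for the adiabatic theorem is needed [13]. The gapless adiabatic theorem [14] assumes a smooth eigenprojection, which is the point at issue, and gives no rate.

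Here we prove that the mosaic lattice is free of this obstruction. Each localized eigenstate lies on an analytic branch that starts from a single waveguide, and slowly evolving light follows that branch. When the light is carried across an ME, its integrated density of states remains an adiabatic invariant. These two facts turn single-site injection into an exact probe that needs only intensity measurements. To our knowledge, neither the preparation of all localized eigenstates nor an exact dynamical threshold at the ME has been proved before.

## 2. Theoretical Results

We set the hopping to $J=1$. For $\kappa\ge2$ and $\lambda>0$, the Hamiltonian on $\ell^2(\mathbb Z)$ is

$$
(H\psi)_j=\psi_{j+1}+\psi_{j-1}+V_j\psi_j,\qquad
V_j=\begin{cases}2\lambda\cos2\pi\theta_m,& j=\kappa m,\\ 0,&\text{otherwise,}\end{cases}\tag{1}
$$

where $\theta_m=\theta+m\alpha$ and $\alpha=\kappa\omega$. We call the $\kappa-1$ sites between two modulated sites a *spacer*. Write $\|x\|_{\mathbb T}$ for the distance from $x$ to $\mathbb Z$. We assume that, for some $c_0,\beta>0$,

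$$
\|l\alpha\|_{\mathbb T}\ge c_0|l|^{-\beta}\quad(l\ne0),\qquad
\|2\theta+l\alpha\|_{\mathbb T}\ge c_0(1+|l|)^{-\beta}\quad(l\in\mathbb Z).\tag{2}
$$

For the golden mean $\omega$ of Ref. [7], this holds for almost every $\theta$ and for every rational $\theta$ with $2\theta\notin\mathbb Z$.

With $E=2\cos p$, define the polynomials

$$
a(E)=a_\kappa(E)=\frac{\sin\kappa p}{\sin p},\qquad \Delta(E)=2\cos\kappa p=Ea_\kappa-2a_{\kappa-1}.\tag{3}
$$

The MEs are the solutions of $\lambda|a(E)|=1$ [4,5]. The $\kappa-1$ zeros of $a$ cut the real axis into $\kappa$ open intervals, which we call *sectors*. Since $\Delta'=\kappa a$, the function $D=\operatorname{sgn}(a)\,\Delta$ increases on each sector. Its range is $(-\infty,2)$ on the lowest sector, $(-2,\infty)$ on the highest, and $(-2,2)$ on the others.

Abrupt injection faces two obstacles. First, $\|(H-E)\delta_j\|\ge\sqrt2$ for all $j$, $E$ and $\lambda$. The energy spread thus far exceeds the distance $2/\lambda=0.4$ between the two MEs at $\kappa=2$, $\lambda=5$. Second, for almost every $\lambda$ all MEs lie in spectral gaps, so there is no critical state to excite (Supplemental Information (SI) B).

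**The taper.** Choose an input cell $m$ and a sector $\Lambda$. Pick $E_*\in\Lambda$ with $\lambda|a(E_*)|\ge1$. If no such point exists, pick any $E_*\in\Lambda$. The maximum point of $|a|$ is always admissible in a bounded sector, and $\pm(2+1/\lambda)$ is admissible in the outer ones.

Let $H_g$ be obtained from $H$ by two changes. The two bonds at each modulated site are given strength $g$, and every modulated site receives the same offset

$$
(1-g^2)U_0,\qquad U_0=E_*-2\lambda\cos2\pi\theta_m.\tag{4}
$$

Thus $H_1=H$, while in $H_0$ the input site is decoupled and has energy $E_*$. Take any smooth profile $g(s)$ with $g(0)=0$, $g(1)=1$ and $0<g(s)\le1$ for $s>0$. For a taper of length $T$, the light obeys

$$
i\,\partial_s\psi=T H_{g(s)}\psi,\qquad \psi(0)=\delta_{\kappa m}.\tag{5}
$$

The output is $\psi_T=\psi(1)$.

For an *echo* measurement, the taper is followed by a straight section of length $Z$ and then by its own mirror image. We denote by $P(T,Z)$ the fraction of the power that ends in the input waveguide.

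**The selected energy.** Consider the AA operator

$$
(A_{\tau,\lambda}\varphi)_l=\tau(\varphi_{l+1}+\varphi_{l-1})+2\lambda\cos(2\pi\theta_l)\,\varphi_l ,\tag{6}
$$

with integrated density of states $N_{\tau,\lambda}$. Cell $m$ carries the label

$$
n_m=1-2\|\theta_m\|_{\mathbb T}.
$$

By (2), $n_m$ is not a gap label, so $N_{\tau,\lambda}$ equals $n_m$ at exactly one energy $\varepsilon_m(\tau,\lambda)$. In particular, $e_m=\varepsilon_m(1,1)$ is a point of the Hofstadter spectrum at flux $\alpha$.

Define $E(\lambda)$, $E_c\in\Lambda$ and $\lambda_c$ by

$$
D(E)=\varepsilon_m\big(1,\lambda|a(E)|\big),\qquad D(E_c)=e_m,\qquad \lambda_c=\frac1{|a(E_c)|}.\tag{7}
$$

The first equation has a unique solution in $\Lambda$, continuous in $\lambda$ (SI B). If the second has no solution in $\Lambda$, we set $\lambda_c=\infty$.

**Theorem.** *Assume (2). Fix any $\kappa\ge2$, $\lambda>0$, sector $\Lambda$ and cell $m$, and write $E=E(\lambda)$.*

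**(i) Sharp energy.** *We have $\|(H-E)\psi_T\|\to0$ as $T\to\infty$. The quantity $\lambda|a(E)|-1$ has the sign of $\lambda-\lambda_c$. In particular, at $\lambda=\lambda_c$ the output energy is $E_c$ and lies exactly on an ME.*

**(ii) Localized side.** *If $\lambda>\lambda_c$, then $E$ is an eigenvalue of $H$ with a normalized eigenstate $\Psi$, and*

$$
\|\psi_T-\langle\Psi,\psi_T\rangle\Psi\|\le C/T.\tag{8}
$$

*If all derivatives of $g$ vanish at $s=0$ and $s=1$, the error is $O(T^{-k})$ for every $k$. The amplitude of $\Psi$ decays exponentially at the rate $\gamma=\kappa^{-1}\ln|\lambda a(E)|$ per site, and $\gamma\to0$ as $\lambda\downarrow\lambda_c$. Every eigenstate of $H$ is obtained in this way from exactly one pair $(\Lambda,m)$.*

**(iii) Critical point and extended side.** *If $\lambda\le\lambda_c$, then $\sup_j|\psi_T(j)|\to0$.*

**(iv) Echo.** *If $\lambda>\lambda_c$, then $P(T,Z)\ge1-C/T^2$ for all $Z$. If $\lambda<\lambda_c$, then*

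$$
\lim_{T\to\infty}\ \lim_{Z\to\infty}\frac1Z\int_0^ZP(T,Z')\,dZ'=0 .\tag{9}
$$

The constants may depend on the lattice, the input cell and the taper profile, but not on $T$ or $Z$. The proof is given in SI A–F.

Two mechanisms are at work. In the localized phase, resonances are controlled by the numbers $2\theta+l\alpha$, which do not change along the taper. No avoided crossing is therefore met. Across an ME there is no eigenstate to follow, but the label $n_m$ is enclosed arbitrarily tightly between gaps that stay open. These gaps confine the energy.

## 3. Proposed Experimental Implementation

The taper uses the two controls already present in Ref. [7]: waveguide separations set $g$, and waveguide widths set the offset. For $\kappa=2$, all bonds are ramped together. If the bare energy $2\lambda\cos2\pi\theta_m$ of the input guide is an admissible $E_*$, one can take $U_0=0$, and the taper is a plain fan-in.

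One fixes the input guide and scans $\lambda$. By (ii) and (iii), the inverse participation ratio $\sum_j|\psi_T(j)|^4$ has a positive limit for $\lambda>\lambda_c$ and tends to zero for $\lambda\le\lambda_c$. By (iv), the same threshold appears as a step at a single detector. On the localized side, the limiting intensity profile is that of one eigenstate, so its slope measures the Lyapunov exponent at one energy.

The thresholds are explicit. For $\kappa=2$, Eq. (7) gives

$$
E_c=\pm\sqrt{2\pm e_m},\qquad \lambda_c=(2\pm e_m)^{-1/2},\tag{10}
$$

with the upper signs in the upper sector. Choosing $\theta_m=1/4$ removes the Hofstadter input altogether. Then $n_m=1/2$, and $\varepsilon_m\equiv0$ because the AA density of states is even. For every $\kappa$, and for $k=1,\dots,\kappa$ counting sectors from the top,

$$
E(\lambda)=2\cos\frac{(2k-1)\pi}{2\kappa},\qquad
\lambda_c=\sin\frac{(2k-1)\pi}{2\kappa},\qquad
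\gamma=\frac1\kappa\ln\frac{\lambda}{\lambda_c}.\tag{11}
$$

For $\kappa=2$, the step occurs at $\lambda=1/\sqrt2$ with $E=\pm\sqrt2$. For $\kappa=3$, steps occur at $\lambda=1/2$ with $E=\pm\sqrt3$ and at $\lambda=1$ with $E=0$.

Varying the input guide traces out the MEs. The labels $n_m$ are dense in $[0,1]$, so the $e_m$ are dense in the Hofstadter spectrum. The points $(\lambda_c,E_c)$ are therefore dense in the set of all points where an ME meets the spectrum (SI B). The Hofstadter spectrum accumulates at zero from both sides, so both MEs for $\kappa=2$ and all four for $\kappa=3$ are reached.

The same device isolates the extended states that survive strong modulation. The critical AA density of states is even, has no atoms and has second moment $4$, so its support extends beyond $[-2,2]$. A positive fraction of the cells thus has $e_m<-2$. For these inputs, $\lambda_c=\infty$ in every sector except the lowest, and the output is extended at every $\lambda$.

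## 4. Conclusion

We have shown that a slow taper makes single-site injection an exact probe of the MEs of mosaic lattices. It selects one energy in any of the three phases and prepares any localized eigenstate. It also produces a step in the returned power at a threshold that lies exactly on an ME.

The results are asymptotic in the taper length. We have not bounded how the constant in (8) grows as $\lambda\downarrow\lambda_c$, and we give no rate in (i), (iii) or (9). The phase $\theta=0$ used in Ref. [7] is excluded by (2), because it makes mirror sites degenerate. It can be replaced by $\theta=1/4$. No experiment or simulation is reported here.

## Supplemental Information

### A. Known results used

We use the following facts about (6), under assumption (2). Its spectrum, its density of states and its spectral type depend on $\tau$ only through $|\tau|$.

**(A1)** $N_{\tau,\lambda}$ is continuous and independent of $\theta$, and $N_{\tau,\lambda}=N_{\lambda,\tau}$. It is locally constant exactly off the spectrum, where its values lie in $\mathbb Z+\alpha\mathbb Z$. The cocycle

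$$
M(x)=\begin{pmatrix}\varepsilon-2t\cos2\pi x&-1\\1&0\end{pmatrix}
$$

over $x\mapsto x+\alpha$ has rotation number $\rho\in[0,\tfrac12]$ given by $N_{1,t}(\varepsilon)=1-2\rho$. See [15, Sec. 2].

**(A2)** For $0<\tau\ne\lambda$, every label in $(\mathbb Z+\alpha\mathbb Z)\cap(0,1)$ belongs to an open gap [15, Thm. 1.1]. The Hofstadter spectrum $\Sigma_c=\operatorname{spec}A_{1,1}$ has measure zero [16].

**(A3)** For $\tau\ge\lambda$ there are no eigenvalues, at any phase $\theta$ whatsoever. See [15, Thm. 1.3] for $\tau>\lambda$ and [17] for $\tau=\lambda$.

**(A4)** For $0<\tau<\lambda$ there is a complete set of eigenvectors. Each satisfies $\ln(|\varphi_l|^2+|\varphi_{l+1}|^2)/(2|l|)\to-\ln(\lambda/\tau)$ as $|l|\to\infty$ [18].

**(A5)** Let $|t|<1$, and let $\rho$ satisfy the condition imposed on $\theta$ in (2). Then there is an analytic $B:\mathbb R/\mathbb Z\to SL(2,\mathbb R)$, homotopic to the identity, such that $B(x+\alpha)^{-1}M(x)B(x)$ is the rotation by $2\pi\rho$. This is almost reducibility [15, Thm. 1.4] combined with Eliasson's theorem [19]. The degree of $B$ is removed by composing with a rotation-valued map.

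We also use the adiabatic theorem with a gap [20]. If a part of the spectrum of a smooth, bounded, self-adjoint family stays separated from the rest by gaps, then the evolution intertwines its spectral projections up to $O(1/T)$ in norm.

Translating the lattice, we assume from now on that the input cell is $m=0$. This changes only $c_0$ in (2). We write $n=n_0$, $e=e_0$ and $c=\cos2\pi\theta$.

For $\nu\in(0,1)$, let $[\varepsilon_\nu^-(\tau,\lambda),\varepsilon_\nu^+(\tau,\lambda)]$ be the set where $N_{\tau,\lambda}=\nu$. For $\nu=n$ this is the single point $\varepsilon_0(\tau,\lambda)$. These functions are homogeneous of degree one and symmetric in their two arguments. Since $\|A_{\tau,\lambda}-A_{\tau',\lambda}\|\le2|\tau-\tau'|$,

$$
|\varepsilon^\pm_\nu(\tau,\lambda)-\varepsilon^\pm_\nu(\tau',\lambda)|\le2|\tau-\tau'|,\qquad
\varepsilon^\pm_\nu(0,\lambda)=-2\lambda\cos\pi\nu .\tag{S1}
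$$

In particular, $\varepsilon_0(0,\lambda)=2\lambda c$ and $|e-2c|\le2$.

### B. Energy branches

Eliminating the spacers to obtain an AA chain is standard (see, e.g., [21]). Let $S$ be the Hamiltonian of one spacer. Then $\det(E-S)=a$. The two end diagonal entries of $(E-S)^{-1}$ equal $a_{\kappa-1}/a$, and its end-to-end entries equal $1/a$. For $E\in\Lambda$, the Schur complement of $H_g-E$ on the modulated sites is therefore

$$
A_{g^2/a,\lambda}-X_g(E),\tag{S2}
$$

where, with $\tau=g^2/|a(E)|$,

$$
X_g(E)=E-(1-g^2)U_0-2g^2\frac{a_{\kappa-1}}a=(1-g^2)(E-U_0)+\tau D(E).
$$

The operator $H_g-E$ is invertible exactly when (S2) is, and their kernels correspond under restriction.

At $g=1$ and $\lambda|a(E)|=1$, it follows that $E\in\operatorname{spec}H$ if and only if $D(E)\in\Sigma_c$. By (A2) these energies form a null set, and so do the corresponding strengths $\lambda=1/|a(E)|$. Hence all MEs lie off the spectrum for almost every $\lambda$. Since $D$ is a homeomorphism of $\Lambda$ onto an open interval, the density statement of Section 3 also follows.

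Let $v_\pm$ be the sum and the difference of the two end basis vectors of a spacer. Then

$$
2(a_{\kappa-1}\pm1)/a=\langle v_\pm,(E-S)^{-1}v_\pm\rangle\quad\text{is nonincreasing on }\Lambda.\tag{S3}
$$

By (3), both functions $(D\pm2)/|a|$ are then strictly increasing on $\Lambda$.

**Lemma 1.** *The functions $F^\pm_{\nu,g}(E)=X_g(E)-\varepsilon^\pm_\nu(g^2/|a(E)|,\lambda)$ satisfy*

$$
F(E')-F(E)\ge E'-E\qquad(E<E'\text{ in }\Lambda).
$$

*For $g>0$, each has a unique zero $E^\pm_\nu(g)\in\Lambda$. For $g=0$, the zero is $U_0-2\lambda\cos\pi\nu$, provided that this number lies in $\Lambda$. The zeros are continuous in $g$ and $\lambda$. As $\nu\to n$, they converge to the common zero $E_g$ for $\nu=n$.*

*Proof.* Write $[f]=f(E')-f(E)$. By (S1) and (S3),

$$
[F]\ge E'-E-2g^2[a_{\kappa-1}/a]-2g^2\big|[1/a]\big|\ge E'-E .
$$

Let $g>0$. At a finite end of $\Lambda$ we have $\tau\to\infty$, and $\varepsilon^\pm_\nu/\tau\to-2\cos\pi\nu\in(-2,2)$. Meanwhile $D\to2$ at an upper end and $D\to-2$ at a lower end. So $F\to+\infty$ or $-\infty$, respectively. At an infinite end the slope bound gives the same conclusion. A unique zero therefore exists.

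If $E_1$ and $E_2$ are the zeros of two such functions $F_1$ and $F_2$, the slope bound gives $|E_1-E_2|\le|F_2(E_1)|$. The continuity statements follow from the pointwise continuity of $F$ in $g$ and $\lambda$, and in $\nu$ at $\nu=n$. ∎

Write $F_g$ for the function with $\nu=n$. By (4), $E_0=E_*$. By homogeneity, $E_1$ is the energy $E(\lambda)$ of (7).

**Lemma 2.** *(a) The quantity $\lambda|a(E_1)|-1$ has the sign of $\lambda-\lambda_c$. (b) If $\lambda>\lambda_c$, then $g^2<\lambda|a(E_g)|$ for all $g\in[0,1]$.*

Part (b) says that a taper ending in the localized phase never leaves it.

*Proof.* At any $E\in\Lambda$ with $\lambda|a(E)|=g^2$ we have $\tau=\lambda$, and so

$$
F_g(E)=(1-g^2)(E-E_*+2\lambda c)+\lambda\,(D(E)-e).\tag{S4}
$$

The zeros of $a$ are real and simple. Hence $I=\{E\in\Lambda:\lambda|a(E)|>1\}$ is empty or an interval $(E_-,E_+)$.

(a) Take $g=1$ in (S4). It shows that $\lambda|a(E_1)|=1$ if and only if $\lambda=\lambda_c$, and that $E_1=E_c$ in this case. Since $F_1$ increases, it also shows that $E_1\in I$ if and only if

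$$
D(E_-)<e<D(E_+),\tag{S5}
$$

where an infinite endpoint imposes no condition. Condition (S5) says that $E_c\in I$, that is, $\lambda>\lambda_c$.

(b) The inequality holds at $g=0$ and $g=1$. By continuity, it suffices to exclude $\lambda|a(E)|=g^2$ for $E=E_g$ and $0<g<1$. Such an $E$ lies outside $[E_-,E_+]$, whereas $E_*$ lies inside.

Suppose $E>E_+$. Monotonicity of $(D-2)/|a|$ and (S5) give

$$
D(E)-2>g^2(D(E_+)-2)>g^2(e-2).
$$

Inserting this in (S4) yields $F_g(E)>(1-g^2)\lambda(2c+2-e)\ge0$.

Suppose $E<E_-$. In the same way, $D(E)+2<g^2(e+2)$, and $F_g(E)<(1-g^2)\lambda(2c-2-e)\le0$.

Both cases contradict $F_g(E)=0$. ∎

### C. Proof of (i) and (iii)

Gaps have been used in a related way to analyze quasiperiodic pumps [22]. Let $\mathcal G$ be the set of labels of open gaps of $A_{1,1}$. It is dense in $(0,1)$, because $N_{1,1}$ is continuous and $\Sigma_c$ is nowhere dense. By (A2), each $\nu\in\mathcal G$ labels an open gap of $A_{\tau,\lambda}$ for *all* $\tau>0$.

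For $\nu\in\mathcal G$ and $g>0$ we thus have $E^-_\nu(g)<E^+_\nu(g)$. Between these two energies $F^-_{\nu,g}>0>F^+_{\nu,g}$, so $X_g(E)$ lies in the AA gap and (S2) is invertible. The interval $(E_\nu^-(g),E_\nu^+(g))$ is therefore free of spectrum of $H_g$.

Choose $\nu_1<n<\nu_2$ in $\mathcal G$, so close to $n$ that $U_0-2\lambda\cos\pi\nu_i\in\Lambda$. Let $\Pi(s)$ be the spectral projection of $H_{g(s)}$ onto

$$
K(s)=[E^+_{\nu_1}(g(s)),\,E^-_{\nu_2}(g(s))].
$$

The two gaps close at $s=0$, so we treat a short initial stretch separately. Since $(H_0-E_*)\delta_0=0$ and the evolution is unitary, differentiating $(H_{g(s)}-E_*)\psi(s)$ gives

$$
\|(H_{g(s)}-E_*)\psi(s)\|\le\int_0^s\|\partial_{s'}H_{g(s')}\|\,ds'\le Cs,
$$

uniformly in $T$. By Lemma 1, there is $d>0$ such that $K(s)\supset[E_*-d,E_*+d]$ for all small $s$. For small $s_0$, therefore,

$$
\|(1-\Pi(s_0))\psi(s_0)\|\le Cs_0/d .
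$$

On $[s_0,1]$ the two gaps vary continuously and have widths bounded below. The gapped adiabatic theorem gives

$$
\limsup_{T\to\infty}\|(1-\Pi(1))\psi_T\|\le Cs_0/d .
$$

Let $s_0\to0$. Since $E_1\in K(1)$, we obtain $\limsup_T\|(H-E_1)\psi_T\|\le|K(1)|$. By Lemma 1, $|K(1)|\to0$ as $\nu_1,\nu_2\to n$. Together with Lemma 2(a), this proves (i).

For (iii), suppose that $|\psi_T(j_T)|$ stays bounded away from zero along a sequence $T\to\infty$. Translate by multiples of $\kappa$ so that $0\le j_T<\kappa$. Along a subsequence, the translated phases converge to some $\theta'$, and the translated vectors converge weakly to a nonzero $\psi_\infty\in\ell^2$.

By (i), $\psi_\infty$ is an eigenvector of (1) with phase $\theta'$ and energy $E_1$. By (S2), its restriction to the modulated sites is an AA eigenvector with $\tau=1/|a(E_1)|\ge\lambda$. This contradicts (A3). ∎

### D. Analytic continuation of localized states

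Write $f_\pm(x)=f(x\pm\alpha)$ and $\zeta=e^{2\pi i\theta}$. Under the Fourier transform $u(x)=\sum_l\varphi_le^{2\pi ilx}$, the equation $A_{t,1}\varphi=\varepsilon\varphi$ becomes

$$
L_tu:=\zeta u_++\zeta^{-1}u_-+2t\cos(2\pi x)\,u=\varepsilon u .\tag{S6}
$$

Exponentially decaying $\varphi$ correspond to analytic $u$. We call $u$ *regular* if $u=e^h$ with $h$ analytic and periodic. The next lemma is the usual dynamical form of Aubry duality [15,23].

**Lemma 3.** *Let $t\in(-1,1)$ and $\varepsilon\in\mathbb R$.*

*(a) For every analytic solution $u\not\equiv0$ of (S6), the Wronskian $W=\zeta u_+\bar u-\zeta^{-1}\bar u_+u$ is a nonzero constant. In particular, $u$ has no real zeros.*

*(b) A regular solution exists if and only if $\varepsilon=\varepsilon_0(t,1)$.*

*Proof.* (a) Equation (S6) and its conjugate give $W=W_-$, so $W$ is constant. If $W=0$, the unimodular function $f=u/\bar u$ satisfies $\zeta^2f_+=f$ almost everywhere. Any nonzero Fourier coefficient of $f$ then forces $2\theta\in\mathbb Z+\alpha\mathbb Z$, contrary to (2).

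(b) Suppose $\varepsilon=\varepsilon_0(t,1)$. Then $\rho=\|\theta\|_{\mathbb T}$ by (A1). With $B$ from (A5), the function $B_{11}-iB_{12}$ solves (S6) with $e^{2\pi i\rho}$ in place of $\zeta$. It has no real zeros and has winding number zero. Either it or its conjugate is a regular solution.

Conversely, let $u$ be regular. The vector $Y=(u,\zeta^{-1}u_-)^{\mathsf T}$ satisfies $MY=\zeta Y_+$. By (a), the matrix with columns $\operatorname{Re}Y$ and $\operatorname{Im}Y$ has constant nonzero determinant. After normalization and possibly a sign change of one column, it conjugates $M$ to the rotation by $\pm2\pi\theta$. Its first row has winding number zero, so it is homotopic to the identity. Hence $\rho=\|\theta\|_{\mathbb T}$ and $N_{t,1}(\varepsilon)=n$. ∎

Let $\mathcal X_r$ be the space of bounded holomorphic periodic functions on $|\operatorname{Im}x|<r$, with the supremum norm $\|\cdot\|_r$.

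**Lemma 4.** *Let $t_0\in(-1,1)$. For $t$ near $t_0$, the energy $\varepsilon_0(t,1)$ is analytic in $t$, and a regular solution $u_t$ can be chosen analytic in $t$ with values in some $\mathcal X_r$.*

*Moreover, for $0<r'<r''\le r$ there are bounded operators $R_t:\mathcal X_{r''}\to\mathcal X_{r'}$, analytic in $t$, such that*

$$
(L_t-\varepsilon_0(t,1))R_tf=f\qquad\text{whenever}\quad\int_0^1\bar u_tf\,dx=0 .
$$

Analytic dependence of this kind is known for reducible linear flows [24]. We give a direct proof, which also produces $R_t$. It uses the factorization familiar from Lagrangian KAM theory [25].

*Proof.* For $u=e^h$, Eq. (S6) reads

$$
\Phi(h,\varepsilon,t):=\zeta e^{h_+-h}+\zeta^{-1}e^{h_--h}+2t\cos2\pi x-\varepsilon=0 .
$$

By Lemma 3, there is a solution $(h^0,\varepsilon^0)$ at $t_0$, with $h^0\in\mathcal X_{r_0}$ for some $r_0>0$.

*The linearized equation.* At any $h$, the derivative of $\Phi$ in the direction $(v,\eta)$ is

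$$
\mathcal L_h(v,\eta)=u^{-2}\mathcal My-\eta,\qquad y=uu_+(v_+-v),\qquad \mathcal My=\zeta y-\zeta^{-1}y_- .
$$

The operator $\mathcal M$ is a Fourier multiplier of modulus $2|\sin\pi(2\theta+l\alpha)|$. By (2), its inverse maps $\mathcal X_r$ to $\mathcal X_{r-\delta}$ with norm at most $C\delta^{-\beta-1}$. The same bound holds for the inverse of $v\mapsto v_+-v$ on functions of mean zero.

Define the linear functional

$$
\ell_h(f)=\int_0^1\frac{\mathcal M^{-1}(u^2f)}{uu_+}\,dx .
$$

If $\ell_h(1)\ne0$, the equation $\mathcal L_h(v,\eta)=f$ is solved by

$$
\eta=-\frac{\ell_h(f)}{\ell_h(1)},\qquad v_+-v=\frac{\mathcal M^{-1}\big(u^2(f+\eta)\big)}{uu_+},\qquad\int_0^1 v\,dx=0 .\tag{S7}
$$

Suppose that $u$ solves (S6) with real $t$ and $\varepsilon$, and put $q=\bar u/u$. Then $W/(uu_+)=\zeta q-\zeta^{-1}q_+$. With $y=\mathcal M^{-1}(u^2f)$, a shift of the integration variable gives

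$$
W\ell_h(f)=\int_0^1 y\,(\zeta q-\zeta^{-1}q_+)\,dx=\int_0^1 q\,\mathcal My\,dx=\int_0^1|u|^2f\,dx .\tag{S8}
$$

Thus $\ell_{h^0}(1)\ne0$. By continuity, $|\ell_h(1)|$ stays bounded below when $\|h-h^0\|_r$ is small and $r\in[r_0/2,r_0]$. For such $h$, (S7) gives

$$
\|v\|_{r-\delta}+|\eta|\le C\delta^{-2\beta-2}\|f\|_r .
$$

*The iteration.* For complex $t$ near $t_0$, run Newton's method from $(h^0,\varepsilon^0)$. At step $j$, solve (S7) with $f=-\Phi$, and use the strip $r_j=r_0(1+2^{-j})/2$. Let $b_j$ be the norm of $\Phi$ on that strip, and put $Q=2^{2\beta+2}$.

The correction at step $j$ has norm at most $CQ^jb_j$ on the next strip. The Taylor remainder of $\Phi$ is quadratic in $v$, so $b_{j+1}\le CQ^{2j}b_j^2$. The numbers $\tilde b_j=CQ^{2j+2}b_j$ therefore satisfy $\tilde b_{j+1}\le\tilde b_j^{\,2}$.

Since $b_0=O(|t-t_0|)$, the corrections have total size $O(|t-t_0|)$ when $|t-t_0|$ is small. So the iterates stay in the required neighborhood of $h^0$ and converge uniformly on the strip $r_0/2$. They are holomorphic in $t$, and hence so is the limit.

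For real $t$, the limiting $\varepsilon$ is an eigenvalue of the self-adjoint operator $A_{t,1}$, so it is real. By Lemma 3(b) it equals $\varepsilon_0(t,1)$.

*The inverse.* At a solution, $(L_t-\varepsilon)(uv)=u\,\mathcal L_h(v,0)$. Set $R_tf=uv$, where $v$ is given by (S7) with $f/u$ in place of $f$. If $\int\bar uf=0$, then $\eta=0$ by (S8), and so $(L_t-\varepsilon)R_tf=f$. Formula (S7) is analytic in $t$. ∎

### E. Proof of (ii)

Let $\lambda>\lambda_c$. By Lemma 2(b), $t(g)=g^2/(\lambda a(E_g))$ stays in a compact subset of $(-1,1)$. By Lemma 4, $F_g(E)$ is analytic near the branch $E_g$, and $\partial_EF_g\ge1$ by Lemma 1. Hence $E_g$ and $t(g)$ are analytic on $[0,1]$.

Let $\Gamma$ denote the hopping from the spacers to the modulated sites at $g=1$, and let $S$ act on all spacers. If $\varphi_t$ is the sequence of Fourier coefficients of $u_t$, then

$$
\big(\varphi_{t(g)},\ g(E_g-S)^{-1}\Gamma^*\varphi_{t(g)}\big)\tag{S9}
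$$

is an eigenvector of $H_g$ with eigenvalue $E_g$. This eigenvalue is simple. For $t\ne0$ this follows from constancy of the Wronskian for (6), and for $t=0$ from the fact that the numbers $\cos2\pi\theta_l$ are distinct.

Let $\mathcal E$ be the class of families $f(s)$ that are $C^\infty$ on $[0,1]$ in the norm $\sup_je^{r|j|}|f_j|$ for some $r>0$. By Lemma 4, simplicity and compactness, (S9) can be normalized to a real unit eigenvector $\Psi(s)\in\mathcal E$ with $\Psi(0)=\delta_0$. Below we abbreviate $H_{g(s)}-E_{g(s)}$ to $\hat H$.

*Inverting $\hat H$.* Suppose $f\in\mathcal E$ and $f\perp\Psi$ for all $s$. After the spacers are eliminated, the equation $\hat H\chi=f$ becomes

$$
\lambda\big(A_{t,1}-\varepsilon_0(t,1)\big)\chi_{\rm mod}=f_{\rm mod}+g\Gamma(E_g-S)^{-1}f_{\rm sp}.
$$

By (S9), the right side is orthogonal to $\varphi_t$. Lemma 4 therefore solves the equation locally in $s$. After projection orthogonally to $\Psi$ the solution is unique, so the local solutions agree. They define $\chi=\mathcal Rf\in\mathcal E$. The local formulas are linear in $f$ with smooth coefficients. Consequently, $\mathcal Rf$ vanishes to infinite order wherever $f$ does.

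*The adiabatic expansion.* We can now use the standard expansion [20], with $\mathcal R$ in place of the bounded reduced resolvent. Dots denote $s$-derivatives. Set $\chi_0=\Psi$, and recursively

$$
\chi_{j+1}=\xi_{j+1}+\mu_{j+1}\Psi,\qquad \xi_{j+1}=i\mathcal R\dot\chi_j,\qquad
\mu_{j+1}(s)=-\int_0^s\langle\Psi,\dot\xi_{j+1}\rangle\,ds' .
$$

Since $\Psi$ is real and normalized, $\dot\Psi\perp\Psi$. The choice of $\mu_{j+1}$ then ensures $\dot\chi_{j+1}\perp\Psi$, so the recursion is well defined in $\mathcal E$.

The sum $\Xi_k=\sum_{j=0}^kT^{-j}\chi_j$ satisfies

$$
i\dot\Xi_k-T\hat H\Xi_k=iT^{-k}\dot\chi_k .
$$

By Duhamel's formula,

$$
\Big\|\psi_T-e^{-iT\int_0^1E_{g(s)}ds}\,\Xi_k(1)\Big\|\le\|\Xi_k(0)-\delta_0\|+T^{-k}\int_0^1\|\dot\chi_k\|\,ds .
$$

Taking $k=1$ gives (8).

If all derivatives of $g$ vanish at both ends, induction shows that every $\dot\chi_j$ and every $\xi_j$ vanishes there to infinite order. Then $\Xi_k(0)=\delta_0$ and $\Xi_k(1)$ is a multiple of $\Psi(1)$. The error is thus $O(T^{-k})$.

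The decay rate follows from (A4) with $\tau=1/|a(E)|$. It tends to zero as $\lambda\downarrow\lambda_c$, by Lemmas 1 and 2(a).

*Completeness.* Let $H\psi=E\psi$ with $0\ne\psi\in\ell^2$, and put $\varphi_l=\psi_{\kappa l}$.

Suppose first that $a(E)=0$. Then $E$ is a simple eigenvalue of $S$, whose eigenvector has nonzero end components of equal modulus. Solvability of the spacer equation forces $|\varphi_{l+1}|=|\varphi_l|$, so $\varphi=0$. On each spacer, $\psi$ is then a multiple of that eigenvector. The equations at the modulated sites force all these multiples to have the same modulus. Hence $\psi=0$, a contradiction.

So $E$ lies in a sector $\Lambda$, and $\varphi$ is an eigenvector of $A_{1/a,\lambda}$. By (A3), $\lambda|a(E)|>1$, and by (A4), $\varphi$ decays exponentially. By Lemma 3(a), its transform $u$ has no real zeros. Let $m$ be its winding number.

Then $e^{-2\pi imx}u$ is a regular solution of (S6) with $\theta_m$ in place of $\theta$. By Lemma 3(b), $E$ solves the first equation in (7) for the pair $(\Lambda,m)$. By Lemma 2(a), $\lambda>\lambda_c$ for that pair. The labels $n_m$ are distinct by (2), so the pair is unique. ∎

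### F. Proof of (iv)

Every $H_g$ is real and symmetric. The propagator of the mirrored taper is therefore the transpose of the propagator of (5). Hence

$$
P(T,Z)=\big|\langle\bar\psi_T,e^{-iZH}\psi_T\rangle\big|^2 .
$$

Let $\lambda>\lambda_c$, and write $\psi_T=\mu\Psi+\chi$ with $\chi\perp\Psi$. Since $\Psi$ is real, the return amplitude equals

$$
\mu^2e^{-iZE}+\langle\bar\chi,e^{-iZH}\chi\rangle .
$$

Its modulus is at least $1-2\|\chi\|^2$. Thus $P\ge1-4\|\chi\|^2$, and (8) gives the first claim.

Let $\lambda<\lambda_c$. Then $\lambda|a|<1$ on some interval $(E-d,E+d)\subset\Lambda$. By (S2) and (A3), this interval contains no eigenvalue of $H$. Let $\Pi_{E'}$ be the eigenprojections of $H$, and let $\Pi_{\rm pp}$ be their sum. Wiener's theorem gives

$$
\lim_{Z\to\infty}\frac1Z\int_0^ZP\,dZ'=\sum_{E'}|\langle\bar\psi_T,\Pi_{E'}\psi_T\rangle|^2\le\|\Pi_{\rm pp}\psi_T\|^4\le d^{-4}\|(H-E)\psi_T\|^4 .
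$$

The right side tends to zero by (i). ∎
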